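\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Implosion for non-local porous media equations]{Finite-Time Implosion for Non-Local Porous Media Equations with Fractional Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that smooth positive solutions of
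\[
D^\alpha_t u=\Div(u\nabla p),\qquad D^\alpha_t p=-(-\Delta)^sp+u^2
\]
on $\T^3$ or $\R^3$ can become unbounded in finite time, although the interaction is repulsive and the energy stays bounded. The result holds for every $0<s<(\sqrt{17}-1)/4\approx0.78$ and for all orders $\alpha\le1$ of the Caputo derivative that are sufficiently close to one. The singularity is an asymptotically self-similar implosion. For $\alpha=1$ we construct smooth profiles by a positivity argument for Taylor coefficients, without computer assistance. We then construct exact profiles with memory, and solutions of the full system that converge to them.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the formation of singularities in the system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
D^\alpha_tu=\Div(u\nabla p),\\
D^\alpha_tp=-(-\Delta)^sp+u^2,
\end{array}\right.
\end{equation}
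on $\Omega=\T^3$ or $\Omega=\R^3$. The unknowns are a density $u\ge0$ and a pressure $p\geq 0$. For $0<\alpha<1$,
\[
D^\alpha_tf(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{f'(t')}{(t-t')^\alpha}\,dt'
\]
is the Caputo derivative, and $D^1_t=\partial_t$.

For $\alpha=1$ the model goes back to Caffarelli, Gualdani and Zamponi \cite{CGZ}, who constructed weak solutions in the plane. Daus, Gualdani and Zamponi \cite{DGZ} proved decay and weak--strong uniqueness in $\R^3$ for $s\ge3/4$, and recorded the existence of strong solutions as an open question. The version with memory is due to Daus, Gualdani, Xu, Zamponi and Zhang \cite{DGXZZ}. They obtained global weak solutions on $\T^3$, with the second equation relaxed to an inequality.

All three papers point out that no maximum principle is available, and their bounds for the density stop at $L^\infty_tL^2_x$ and $L^3_{t,x}$. The situation is very different when the pressure solves an elliptic equation. In that case there are $L^\infty$ bounds \cite{BIK,CSV}, and for linear pressure laws there are H\"older estimates, with or without memory \cite{ACV,CSV}. We prove that no $L^\infty$ bound holds for \eqref{sys}. Set
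\[
\delta_*=\frac{1+\sqrt{17}}8=0.6403\ldots,\qquad s_*=\frac1{2\delta_*}=\frac{\sqrt{17}-1}4=0.7807\ldots
\]

\begin{theorem}\label{thm1}
Let $\Omega=\T^3$ or $\R^3$ and $0<s<s_*$. There is $\alpha_*<1$ such that the following holds for every $\alpha\in(\alpha_*,1]$. There exist $T>0$ and strictly positive data $u_{in},p_{in}\in H^\infty(\Omega)$ for which \eqref{sys} has a nonnegative solution $u,p\in C([0,T);H^\infty(\Omega))$, unique in this class, with
\[
\lim_{t\uparrow T}\,(T-t)^{\alpha-\delta}\,(\sqrt2\,u,\nabla p)\big(t,(T-t)^\delta y\big)=W_\alpha(y)
\]
locally uniformly in $y\in\R^3$. Here $0<\delta<2\alpha/3$, and the first component of $W_\alpha(0)$ is positive. In particular,
\[
u(t,0)\to\infty\quad\mbox{and}\quad\|u(t)\|_{L^6(\Omega)}\to\infty\qquad\mbox{as }t\uparrow T.
\]
\end{theorem}

Thus global smooth solutions fail to exist in a range that includes part of the one considered in \cite{DGZ}. Passing to weak solutions does not avoid the singularity.

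\begin{corollary}\label{cor}
On $\T^3$, the density of every weak solution produced from these data by the scheme of \cite{DGXZZ} equals $u$ on $(0,T)$. It therefore does not belong to $L^\infty(0,T;L^6(\T^3))$.
\end{corollary}

Our starting point is that $W=(a,v)=(\sqrt2\,u,\nabla p)$ solves a symmetric first-order system with partial dissipation:
\begin{equation}\label{W}
D_t^\alpha W=Q(W,W)-\Pi(-\Delta)^sW,
\end{equation}
where $\Pi(a,v)=(0,v)$ and
\[
Q(W,w)=\sum_{j=1}^3A_j(W)\partial_jw,\qquad A_j(W)=\begin{pmatrix}v_j&a\,e_j^\top\\ a\,e_j&0\end{pmatrix}.
\]
At the length scale $(T-t)^\delta$ the dissipation has relative size $(T-t)^{\alpha-2s\delta}$. We therefore look for self-similar solutions without dissipation, and with $\delta$ as small as we can. The space $\cH^m$ below is $\dot H^1\cap\dot H^m(\R^3)$, with norm $\|\cdot\|_m$.

\begin{theorem}\label{thm2}
There are exponents $\bar\delta\in(\delta_*,2/3)$, arbitrarily close to $\delta_*$, with the following properties.

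{\rm(i)} The equation
\begin{equation}\label{prof}
(1-\delta)W+\delta\,y\cdot\nabla W=Q(W,W)
\end{equation}
with $\delta=\bar\delta$ has a smooth radial solution $\bar W=(\bar a,\bar v)$ on $\R^3$ such that $\bar a>0$, $\bar a(0)=1$ and
\begin{gather}
|\nabla^k\bar W(y)|\le C_k(1+|y|)^{1-k-1/\bar\delta},\qquad k\geq 0,\label{decay}\\
\sum_{i,j}\xi_i\xi_j\,\partial_iA_j(\bar W(y))\le(\bar\delta-c_0)\,\mathrm{Id},\qquad y\in\R^3,\ |\xi|=1,\label{rep}
\end{gather}
for some $c_0>0$.

{\rm(ii)} Let $m\ge3$ and $\varepsilon>0$. For every $\alpha\le1$ close enough to $1$ there are $\delta$ and a radial $W_\alpha\in\cH^m$, with $|\delta-\bar\delta|+\|W_\alpha-\bar W\|_m\le\varepsilon$, such that $Z(t,x)=(T-t)^{\delta-\alpha}W_\alpha(x/(T-t)^\delta)$ satisfies
\begin{equation}\label{ancient}
Z(t)=\frac1{\Gamma(\alpha)}\int_{-\infty}^t(t-t')^{\alpha-1}Q(Z,Z)(t')\,dt',\qquad t<T.
\end{equation}
\end{theorem}

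For $\alpha=1$ the strategy is that of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} for compressible fluids, developed further in \cite{BCG} and, on the torus, in \cite{CGSS}. From these works we take the shooting between resonances at the sonic point, the role of parity, the repulsivity condition \eqref{rep}, and the splitting into stable and finitely many unstable directions. Fractional dissipation is treated as a perturbation of a self-similar singularity in \cite{OP}. Unbounded solutions of a time-fractional Burgers equation with linearly growing data appear in \cite{CDMV}.

Two further ideas are needed here. First, \eqref{sys} is not Galilean invariant and has its own phase portrait, so the known profiles are of no use. We cross the sonic point by showing that a separatrix has positive Taylor coefficients.

Second, for $\alpha<1$ there is no semigroup and no finite speed of propagation. Moreover, the difference between $D_t^\alpha$ and $\partial_t$ does not decay at the singularity, so both the profile and its exponent have to change. We use that the fractional \emph{integral}, in self-similar variables, depends continuously on $\alpha$ in operator norm. This gives estimates with a loss of derivatives. The convexity inequality for $D_t^\alpha$, together with \eqref{rep}, recovers the loss.

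The number $\alpha_*$ is not explicit. We make no claim for $\alpha\le\alpha_*$ or $s\ge s_*$, and we do not claim that the singularity is stable.

\subsection{Outline}
Section \ref{s2} contains preliminaries and the proof of Theorem \ref{thm2}(i). Section \ref{s3} studies the linearization at $\bar W$, and Section \ref{s4} proves Theorem \ref{thm2}(ii). Theorem \ref{thm1} is proved in Sections \ref{s5} and \ref{s6}, and Corollary \ref{cor} in the Appendix.

\subsection{Notation}
\begin{itemize}
\item $\T^3=[-\pi,\pi)^3$, $H^\infty=\bigcap_kH^k$, and $r=|y|$.
\item $w^0$ is the scalar part of $w:\R^3\to\R\times\R^3$. We call $w$ radial if $w=(w^0(r),w^1(r)y/r)$, and then identify it with $(w^0,w^1)$.
\item $\zeta\in C_c^\infty(B_2)$ is radial, $0\le\zeta\le1$, and $\zeta=1$ on $B_1$. We set $\zeta_L=\zeta(\cdot/L)$ and $\zeta_\infty=1$.
\item $J$ is the Fourier projection onto frequencies $|\xi|\le N$.
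\end{itemize}

\section{Preliminaries and Self-Similar Profiles}\label{s2}

\subsection{Preliminaries}
Let $I^\alpha h(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-t')^{\alpha-1}h(t')\,dt'$. For continuous $h$, the equation $D_t^\alpha f=h$ means $f=f(0)+I^\alpha h$. In that case
\begin{equation}\label{convex}
\Phi(f)\le\Phi(f(0))+I^\alpha[\Phi'(f)h]
\end{equation}
for every convex $\Phi\in C^1$. This is the integrated form of $D^\alpha_t\Phi(f)\le\Phi'(f)D^\alpha_tf$, see \cite{LL}; it extends from smooth to continuous $h$ by approximation. We also use the fractional Gronwall lemma and the identity
\begin{equation}\label{beta}
\frac1{\Gamma(\alpha)}\int_1^\infty(\rho-1)^{\alpha-1}\rho^{-\alpha-\lambda}\,d\rho=\frac{\Gamma(\lambda)}{\Gamma(\lambda+\alpha)},\qquad\lambda>0.
\end{equation}

For $1\le L<\infty$ and $w$ defined on $L\Omega$, put
\[
|w|_0=L^{-1}\|w\|_{L^2},\qquad|w|_k=\|\nabla^kw\|_{L^2}\ \ (k\ge1),\qquad\|w\|_m^2=|w|_0^2+|w|_1^2+|w|_m^2,
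\]
and let $\langle\cdot,\cdot\rangle_k$ be the bilinear form of $|\cdot|_k^2$. For $L=\infty$ the domain is $\R^3$, we set $|w|_0=0$, and we require $w\in L^6$. This defines $\cH^m$. For $m\ge3$ the Sobolev and Moser inequalities give, uniformly in $L$,
\begin{equation}\label{moser}
\begin{gathered}
\|w\|_{L^6}+\|w\|_{W^{1,\infty}}\le C\|w\|_m,\qquad\|Q(g,w)\|_m\le C\|g\|_m\|w\|_{m+1},\\
|\langle w,Q(g,w)\rangle_k|\le C\|g\|_m\|w\|_m^2,\qquad k\in\{0,1,m\}.
\end{gathered}
\end{equation}
The last bound uses the symmetry of the $A_j$. Multiplication by $\zeta_L$ maps each of the spaces on $L\Omega$ and on $\R^3$ into the other, with uniformly bounded norm. Radial functions satisfy
\begin{equation}\label{strauss}
|\nabla^kw(y)|\le C|y|^{-1/2}\|w\|_m,\qquad k<m.
\end{equation}

For $0<\delta<2\alpha/3$ define
\[
\cT_\rho w=\rho^{\delta-\alpha}w(\rho^{-\delta}\,\cdot\,),\qquad\sigma_k=\alpha+(k-\tfrac52)\delta\ \ (k\ge1),\qquad\sigma_0=\sigma_1>0.
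\]
Then $|\cT_\rho w|_k=\rho^{-\sigma_k}|w|_k$ for $k\geq1$, and $Q(\cT_\rho g,\cT_\rho w)=\rho^{-\alpha}\cT_\rho Q(g,w)$. Equation \eqref{ancient} is equivalent to $W_\alpha=\cI Q(W_\alpha,W_\alpha)$, where
\[
\cI h=\cI_{\alpha,\delta}h=\frac1{\Gamma(\alpha)}\int_1^\infty(\rho-1)^{\alpha-1}\rho^{-\alpha}\,\cT_\rho h\,d\rho.
\]
For $\alpha=1$ this operator inverts $1-\delta+\delta\,y\cdot\nabla$. Apply \eqref{convex} to $\tau^{-\alpha}\cT_\tau h$, $\tau=T-t$, with zero data at an initial time that tends to $-\infty$. By \eqref{beta},
\begin{equation}\label{coerc}
|w|_k^2\le\frac{2\Gamma(2\sigma_k)}{\Gamma(2\sigma_k+\alpha)}\,\langle w,h\rangle_k\qquad\mbox{if }w=\cI h,\ k\ge1.
\end{equation}
The constant equals $1/\sigma_k$ when $\alpha=1$.

Given $\bar\delta<2/3$, a bar will denote values at $(\alpha,\delta)=(1,\bar\delta)$. Let $U(\theta)=\bar\cT_{e^\theta}$, so that $\|U(\theta)\|\le e^{-\bar\sigma_1\theta}$ on $\cH^m$ for $\theta\geq0$. With $\beta=\bar\delta/\delta$, the substitution $\rho=e^{\beta\theta}$ gives
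\begin{equation}\label{kernel}
\cI=\int_0^\infty\mathsf k(\theta)U(\theta)\,d\theta,\qquad\mathsf k(\theta)=\frac\beta{\Gamma(\alpha)}(1-e^{-\beta\theta})^{\alpha-1}e^{(1-\alpha\beta)\theta}.
\end{equation}
For each $c>0$ we have $\int_0^\infty|\mathsf k-1|e^{-c\theta}d\theta\to0$ as $(\alpha,\delta)\to(1,\bar\delta)$. In the same way, $\cI$ depends continuously on $(\alpha,\delta)$ in the operator norm of $\cH^m$.

\subsection{Self-similar profiles for $\alpha=1$}
In this subsection $\delta>\delta_*$ is close to $\delta_*$, and $o(1)$ refers to $\delta\downarrow\delta_*$ unless stated otherwise. A prime denotes $r\partial_r$. For radial $W=(a,v)$ put
\[
S=\frac{a^2}{r^2},\quad b=\frac vr,\quad\omega=1-\frac{a'}a,\quad\cD=\delta(\delta-b)-S,\quad E=4\delta-1.
\]
Then \eqref{prof} is equivalent to
\begin{equation}\label{ode}
S'=-2\omega S,\qquad\delta b'=S(1-\omega)-b,\qquad\omega\cD=\delta-Eb-S.
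\end{equation}
Both $\cD$ and $\delta-Eb-S$ vanish at the sonic point
\[
b_\circ=\frac{\delta(1-\delta)}{3\delta-1},\qquad S_\circ=\frac{2\delta^2(2\delta-1)}{3\delta-1}.
\]
We introduce variables $X,Y$ by
\begin{equation}\label{XY}
S=\frac{S_\circ}{1-X},\qquad b=b_\circ-\frac{SX(1-Y)}E.
\end{equation}
The origin $r=0$ will correspond to $X=1$, the sonic point to $X=0$, and $r=\infty$ to $X=-\infty$. The first and third equations in \eqref{ode} give
\begin{equation}\label{omega}
\cD=-\frac{SX(E-\delta+\delta Y)}E,\qquad\omega=\frac{EY}{E-\delta+\delta Y},\qquad X'=-2\omega(1-X).
\end{equation}
Let $\ell=XY$, so that $Eb=\delta-S(1-\ell)$, and let
\[
X_1=1-4S_\circ=-\frac{E(4\delta^2-\delta-1)}{3\delta-1}<0.
\]
The second equation in \eqref{ode} reads
\[
\omega\,[2\delta+E-2\delta\ell-2\delta(1-X)\ell_X]=\delta(X-X_1)/S_\circ-\ell.
\]
Inserting \eqref{omega}, we obtain
\begin{equation}\label{ell}
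(f_0-f_1X)\,\ell=\ell\,[(1-X)\ell_X+\vartheta\ell]+qX(X-X_1),
\end{equation}
with
\[
f_0=\frac{20\delta^2-15\delta+3}{4\delta(2\delta-1)},\quad f_1=f_0-\frac{20\delta-7}{2E},\quad\vartheta=1-\frac1{2E},\quad q=\frac{3\delta-1}{2ES_\circ}.
\]
Equivalently,
\begin{equation}\label{Y}
YY_X=\frac{(Y-Y_-)(Y_+-Y)}X-\frac{(1-Y)\big(\frac12+\vartheta(1-Y)\big)}{1-X},
\end{equation}
where $0<Y_-<Y_+$ are determined by $Y_-+Y_+=f_0$ and $Y_-Y_+=q|X_1|$. At $\delta=\delta_*$ we have $4\delta^2=\delta+1$, $E=1/\delta$, $S_\circ=b_\circ=\frac14$, $X_1=Y_-=0$, and
\begin{gather*}
f_0=Y_+=\tfrac72-2\delta_*\approx2.2192,\qquad f_1=1-\delta_*\approx0.3596,\\
\vartheta=1-\tfrac12\delta_*\approx0.6798,\qquad q=\vartheta+\tfrac12\approx1.1798.
\end{gather*}
In particular $\kappa:=Y_+/Y_-\to\infty$ as $\delta\downarrow\delta_*$.

We recall the Briot--Bouquet theorem \cite{Hille}. An analytic equation $\xi\,d\varphi/d\xi=\lambda\varphi+O(|\xi|+|\varphi|^2)$ with $\lambda\notin\{1,2,\dots\}$ has exactly one analytic solution with $\varphi(0)=0$, and this solution depends analytically on parameters. It provides three solutions:
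\begin{itemize}
\item $Y^i$ near $X=1$, with $Y^i(1)=1$; here $\lambda=-\frac12$;
\item $Y^a=\ell^a/X$ near $X=0$, with $Y^a(0)=Y_-$, if $\kappa\notin\mathbb N$; here $\lambda=\kappa-1$;
\item a solution $h$ of \eqref{ell} near $X_1$, with $h(X_1)=0$ and small negative slope; here $\lambda<0$ in the equation for $h/(X-X_1)$.
\end{itemize}

Expand $\ell^a$ at $X_0=0$, or $h$ at $X_0=X_1$, as $\sum_{j\ge1}l_j\xi^j$ with $\xi=(X-X_0)/(1-X_0)$. In both cases $l_1=o(1)$. Write $f_0-f_1X=\tilde f_0-\tilde f_1\xi$. The bracket in \eqref{ell} equals $\sum_{j\geq0}\lambda_j\xi^j$, with $\lambda_0=l_1$ and $\lambda_j=(j+1)l_{j+1}-(j-\vartheta)l_j$. Comparing coefficients gives, for $j\ge3$,
\begin{equation}\label{rec}
\big(\tilde f_0-(j+1)l_1\big)(l_j-l_{j-1})=R_j,
\end{equation}
where
\[
R_j:=\big(\tilde f_1-\tilde f_0+(2+\vartheta)l_1\big)l_{j-1}+\sum_{i=2}^{j-1}l_i\lambda_{j-i}.
\]
The first factor in \eqref{rec} is positive for $h$. For $\ell^a$ it equals $Y_-(\kappa-j)$.

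\begin{lemma}\label{taylor}
Let $j\ge5$, and suppose that $\tilde f_0-(i+1)l_1>0$ for all $i<j$. Then $R_j$, $l_2,\dots,l_{j-1}$ and $\lambda_1,\dots,\lambda_{j-2}$ are positive.
\end{lemma}

\begin{proof}
At $\delta=\delta_*$ we have $l_1=0$ and $l_2=q/f_0$. Then \eqref{rec} gives
\[
(l_2,l_3,l_4,l_5)\approx(0.5316,\,0.3409,\,0.2954,\,0.3322),\qquad(\lambda_1,\lambda_2,\lambda_3)\approx(1.063,\,0.321,\,0.391).
\]
Since $l_5>l_4$, the case $j=5$ follows by continuity.

Let $j\ge6$ and assume the claim for $j-1$. By \eqref{rec}, $l_{j-1}>l_{j-2}>0$, and hence $\lambda_{j-2}\ge(1+\vartheta)l_{j-1}$. Keep only the terms $i=2$ and $i=j-1$ in the sum, and use $\lambda_1=2l_2+o(1)$. We get
\[
R_j\ge\big(f_1-f_0+(3+\vartheta)l_2+o(1)\big)\,l_{j-1},
\]
with $o(1)$ independent of $j$. At $\delta_*$ we have $(3+\vartheta)l_2>1.95$ and $f_0-f_1<1.86$, so $R_j>0$.
\end{proof}

\begin{lemma}\label{interior}
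The solution $Y^i$ extends to $(0,1]$, and on $(0,1)$
\[
\underline Y:=Y_-+(1-Y_-)\frac X{2-X}<Y^i<\min\{1,\,Y_-+10X\}.
\]
\end{lemma}

\begin{proof}
By \eqref{Y}, $Y^i_X(1)=\frac23(1-Y_-)(Y_+-1)$. This lies between $0$ and $\underline Y_X(1)=2(1-Y_-)$, so the bounds hold near $X=1$. We let $X$ decrease and exclude a first contact.

On $Y=1$ we have $Y_X>0$. On $Y=Y_-+10X<1$ we have $X<0.1$, so $YY_X\ge12-1.2/0.9>10$ and $Y_X>10$. On $Y=\underline Y$,
\[
YY_X=\frac{1-Y_-}{2-X}\big[Y_+-1-2\vartheta+(2\vartheta-1)Y\big]<\frac{1-Y_-}{2-X}\,Y\le Y\underline Y_X,
\]
because $Y_+-1-2\vartheta<0$ and $2\vartheta-1<1$. In each case the slope has the wrong sign for a first contact.
\end{proof}

Fix a large \emph{odd} integer $n$. There is an open interval $I_n$ on which $n<\kappa<n+1$, and at whose endpoints $\kappa$ takes the values $n+1$ and $n$. It can be taken as close to $\delta_*$ as we wish by increasing $n$.

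\begin{lemma}\label{shoot}
There is $\bar\delta\in I_n$ for which $Y^i=Y^a$, and across which $Y^i-Y^a$ changes sign.
\end{lemma}

\begin{proof}
Let $j\in\{n,n+1\}$ and let $\epsilon=\kappa-j\to0$ within $I_n$. The coefficients $l_1,\dots,l_{j-1}$ of $\ell^a$ stay bounded. By \eqref{rec} and Lemma \ref{taylor}, $\epsilon l_j$ has a positive limit. Write
\[
Y^i=\sum_{k<j}l_kX^{k-1}+X^{j-1}\varphi.
\]
Lemma \ref{interior} gives $Y^i-Y_-=O(X)$. Hence, on a fixed interval $(0,X_2]$, equation \eqref{Y} takes the form
\[
X\varphi_X=\big(\epsilon+X\varpi(X)\big)\varphi-\epsilon l_j+O(X).
\]
Here $\varpi$, $\varphi(X_2)$ and the implied constant are bounded uniformly in $\epsilon$. The function $X^{-\epsilon}\big(\varphi\,e^{-\int_0^X\varpi}-l_j\big)$ therefore has derivative $O(X^{-\epsilon})$. Its limit at $X=0$ is $c=-X_2^{-\epsilon}l_j+O(1)$. It follows that
\[
Y^i-Y^a\sim cX^{\kappa-1}\quad\mbox{as }X\downarrow0,\qquad c\,\epsilon<0\ \mbox{ for small }|\epsilon|.
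\]
Solutions of \eqref{Y} do not cross, so $Y^i-Y^a$ has opposite signs near the two ends of $I_n$. Locally in $I_n$ its sign is that of the analytic function $\delta\mapsto(Y^i-Y^a)(X_3)$, for a small $X_3>0$. There are thus finitely many zeros, and the sign changes at one of them.
\end{proof}

\begin{lemma}\label{exterior}
For $\delta\in I_n$ the solution $Y^a$ extends to $(-\infty,0]$ with $0<Y^a<3$, and
\begin{equation}\label{chord}
Y^a\ge Y_-\big(1-X/X_1-o(1)\big)\qquad\mbox{on }[X_1,0].
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: the separatrix $h$.} By \eqref{ell},
\begin{equation}\label{square}
\tfrac12(1-X)(\ell^2)_X=(f_0-f_1X)\ell-\vartheta\ell^2-qX(X-X_1).
\end{equation}
So $h$ cannot return to zero in $(X_1,0)$. By \eqref{Y} we have $Y_X<0$ on $\{Y=1,\ X<0\}$. Hence $h$ is analytic on $[X_1,0)$, and $0<h/X<1$ on $(X_1,0)$.

Lemma \ref{taylor} and \eqref{rec} give $l_j>0$ for $j\ge2$, $\lambda_j>0$ for $j\geq1$, and $l_j>l_{j-1}$ for $j\ge5$. By Pringsheim's theorem the series for $h$ converges on all of $[X_1,0)$. On this interval, therefore, $h$ is convex and $(1-X)h$ has positive derivatives of every order $\ge5$. The bracket in \eqref{ell} is at least $l_1=o(1)$, which yields
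\begin{equation}\label{hlow}
\frac hX\ge\frac{q(X-X_1)}{Y_++o(1)}=Y_-\big(1-X/X_1\big)(1+o(1)).
\end{equation}
By convexity $h/X$ has a limit in $(0,1]$ as $X\uparrow0$. By \eqref{Y} the limit is $Y_-$.

{\em Step 2: comparison with $\ell^a$.} Subtracting the two equations gives
\begin{equation}\label{diff}
(1-X)(h-\ell^a)_X=(h-\ell^a)\Big(\frac{qX(X-X_1)}{h\,\ell^a}-\vartheta\Big).
\end{equation}
The last factor is asymptotic to $\kappa/X$ as $X\uparrow0$. So $\varphi=(1-X)(h-\ell^a)$ is $o(|X|^n)$ in this limit.

Now apply Lemma \ref{taylor} to $\ell^a$ with $j=n+1$. The first factor in \eqref{rec} is negative, so $l_{n+1}<l_n$. This says that the derivative of order $n+1$ of $(1-X)\ell^a$ is negative at $0$. By Step 1, $\varphi^{(n+1)}>0$ on a left neighborhood of $0$. Each $\varphi^{(j)}$ with $j\le n$ is then monotone near $0^-$. Its limit is zero, as one sees from finite differences and $\varphi=o(|X|^n)$. Integrating $n+1$ times, we find $(-1)^{n+1}\varphi>0$. Since $n$ is odd, $\ell^a<h<0$ near $0^-$.

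{\em Step 3: continuation.} Let $X$ decrease. The line $Y=3$ is never reached, since on it
\[
YY_X=\frac{(3-Y_-)(3-Y_+)}{|X|}-\frac{4\vartheta-1}{1+|X|}>0.
\]
On $(X_1,0)$ the last factor in \eqref{diff} is negative, so $h-\ell^a$ grows as $X$ decreases. Hence $\ell^a(X_1)<0$, and \eqref{chord} follows from \eqref{hlow}. For $X<X_1$, \eqref{square} prevents $\ell^a$ from reaching zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Take $\delta=\bar\delta$. We have an analytic solution $Y>0$ of \eqref{Y} on $(-\infty,1]$. Define $X(r)$ by \eqref{omega}, and then $a=r\sqrt S$ and $v=rb$ by \eqref{XY}.

Since $\omega=1$ at $X=1$, the function $1-X$ is analytic in $r^2$ and has a simple zero at $r^2=0$. So $a$ and $b$ are analytic in $r^2$ near the origin, and $a(0)>0$. The scaling $W\mapsto\lambda W(\cdot/\lambda)$ lets us take $a(0)=1$.

Since $\omega$ is positive and bounded, $X\to-\infty$ and $S\to0$ as $r\to\infty$. The second equation in \eqref{ode} then gives $b\to0$. Near $0$ the pair $V=(\sqrt S,b)$ solves a smooth autonomous system $V'=-V/\delta+O(|V|^2)$. This proves \eqref{decay}.

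It remains to prove \eqref{rep}. The matrix $\delta-\sum\xi_i\xi_j\partial_iA_j$ is positive definite exactly when $\delta(\delta-\xi\cdot(\nabla v)\xi)-(\xi\cdot\nabla a)^2>0$. This quantity is a convex combination of $\delta(\delta-b)$ and
\[
\cR=\delta(\delta-v_r)-a_r^2=\cD+\cD'-S\omega^2.
\]
We have $b<\delta$, because $b\le b_\circ$ for $X\ge0$ and $\cD>0$ for $X<0$. As $\nabla\bar W\to0$ at infinity, it suffices to show that $\cR>0$ for $0\le r<\infty$. By \eqref{ode} and \eqref{XY},
\begin{equation}\label{R}
\frac{\cR(X,Y)}{S_\circ}=\cR_0-\frac{(1-\delta)X(1-Y)}{E(1-X)}-\frac{(1-\omega)(2-\omega)}{1-X},
\end{equation}
where $\cR_0=(\delta^2+(1-\delta)b_\circ)/S_\circ=2+o(1)$. From $\cR=\cD+\cD'-S\omega^2$ at the sonic point, and from \eqref{R} at $(X_1,0)$,
\begin{equation}\label{corner}
\cR(0,Y_-)=2S_\circ Y_-+O(Y_-^2),\qquad\cR(X_1,0)=\tfrac14(4\delta^2-\delta-1).
\end{equation}
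Both values are positive and comparable to $Y_-$, and so is $|X_1|$.

{\em Case 1: $0\le X\le1$.} Here $\cR$ increases with $Y\in(0,1)$, so $\cR\ge\cR(X,\underline Y(X))$. The latter function is smooth in $(X,\delta)$ up to $X=1$. At $\delta_*$, along $\underline Y$, we have $1-\omega=(1-X)/(1-\epsilon X)$ with $\epsilon=\frac12(1-\frac\delta{E-\delta})\approx0.1524$. Thus
\[
\frac\cR{S_\circ}=\frac{(1-3\epsilon)X+2\epsilon^2X^2}{(1-\epsilon X)^2}-\frac{2\delta(1-\delta)X}{2-X}\ge(0.54-0.47)X.
\]
By continuity of the difference quotient in $X$, we get $\cR(X,\underline Y(X))\ge\cR(0,Y_-)>0$ for $\delta$ near $\delta_*$.

{\em Case 2: $X<0$ and $Y_-\le Y<3$.} The right side of \eqref{R} is affine in $\lambda=-X/(1-X)\in[0,1]$. At $\lambda=0$ it is at least $\cR(0,Y_-)/S_\circ$, because $\omega(Y_-)\le\omega<2$. At $\lambda=1$ it is at least $\cR_0-2(1-\delta)/E>0$.

{\em Case 3: $X<0$ and $0<Y<Y_-$.} Here $\cR$ decreases with $X$, and it increases with $Y$ when $X$ is near $0$. If $X\le X_1$, then $\cR\ge\cR(X_1,0)>0$. On the segment joining $(X_1,0)$ to $(0,Y_-)$ we have $\cR\ge cY_--O(Y_-^2)$ by \eqref{corner}. With \eqref{chord}, this gives $\cR\ge(c-o(1))Y_->0$ for $X_1<X<0$.
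\end{proof}

\section{The Linearized Operator}\label{s3}

From now on $n$, $\bar\delta$ and $\bar W$ are fixed. In the proof of Theorem \ref{thm1} we take $n$ so large that $2s\bar\delta<1$. Define
\[
\cB_Lw=Q(\zeta_L\bar W,w)+Q(w,\zeta_L\bar W),\qquad\cB=\cB_\infty,\qquad\cL=\cB-(1-\bar\delta+\bar\delta\,y\cdot\nabla).
\]

\begin{lemma}\label{garding}
There is $m_0\ge n+3$ with the following property. For $m\ge m_0$ and $\epsilon>0$ there are $C,R$ such that, for $R\le L\le\infty$ and $k\in\{0,1,m\}$,
\[
\langle w,\cB_Lw\rangle_k\le(\bar\sigma_k-\bar\sigma_1)|w|_k^2+\epsilon\|w\|_m^2+C\|w\|_{L^2(B_R)}^2.
\]
\end{lemma}

\begin{proof}
Use the Leibniz rule, and integrate by parts in the term containing $\nabla^{k+1}w$. Every resulting coefficient contains a derivative of $\zeta_L\bar W$. By \eqref{decay}, all coefficients tend to zero at infinity, uniformly in $L$. For $k\ge1$, an undifferentiated $w$ is multiplied by a coefficient with uniformly small tails in $L^3$.

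Split the integrals by means of $\chi^2+(1-\chi^2)$, where $\chi=\zeta_{R/2}$. For large $R$ the outer part is at most $\frac\epsilon2\|w\|_m^2$. Consider the inner part. By interpolation on $B_R$, the terms with at most one factor $\nabla^mw$ are bounded by an arbitrarily small multiple of $\|w\|_m^2$ plus $C\|w\|_{L^2(B_R)}^2$. This settles $k=0,1$.

For $k=m$ put $z=\chi\nabla^{m-1}w$. Up to terms of the kind just treated, what remains is at most
\[
m\int\sum_{i,j}\partial_iz\cdot\partial_iA_j(\bar W)\,\partial_jz\,dy+C_0|w|_m^2,
\]
with $C_0$ independent of $m$. Condition \eqref{rep} is a Legendre--Hadamard condition. By G\r{a}rding's inequality the integral is at most $(\bar\delta-\frac{c_0}2)\|\nabla z\|_{L^2}^2+C\|z\|_{L^2}^2$. Since $\bar\sigma_m-\bar\sigma_1=(m-1)\bar\delta$, it is enough to take $m_0c_0/2\ge C_0+\bar\delta$.
\end{proof}

\begin{lemma}\label{split}
The operator $\cL$ generates a $C_0$-semigroup on $\cH^{m_0}$. There are arbitrarily small $\eta>0$, numbers $0<\eta_1<\eta<\eta_2$, and a finite-rank projection $P$ commuting with the semigroup, such that
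\[
\|e^{-\theta\cL}P\|\le Ce^{\eta_1\theta},\qquad\|e^{\theta\cL}(1-P)\|\le Ce^{-\eta_2\theta},\qquad\theta\ge0.
\]
Moreover, $P$ maps some space $\mathcal Z$ of pairs $(z^0,\nabla\varphi)$, with $z^0,\varphi\in C_c^\infty$, isomorphically onto its range.
\end{lemma}

\begin{proof}
The equation $\partial_\theta w=\cL w$ is linear and symmetric hyperbolic, and its coefficients grow at most linearly. It therefore preserves $C_c^\infty$. On this space Lemma \ref{garding} gives
\[
\langle w,\cL w\rangle_1+\langle w,\cL w\rangle_{m_0}\le-\tfrac12\bar\sigma_1\|w\|_{m_0}^2+C\|w\|_{L^2(B_R)}^2.
\]
So the flow extends to a $C_0$-semigroup, with $C_c^\infty$ as a core. The last term is the quadratic form of a compact operator. Hence $e^{\theta\cL}$ is the sum of a compact operator and an operator of norm at most $e^{-\bar\sigma_1\theta/2}$.

By the theory of quasi-compact semigroups \cite[Section V.3]{EN}, the spectrum of $\cL$ in $\{\operatorname{Re}\lambda>-\bar\sigma_1/4\}$ consists of finitely many eigenvalues of finite multiplicity. Choose $\eta<\bar\sigma_1/4$ such that none of them has real part $-\eta$. The same theory gives the stated bounds for the spectral projection $P$ on $\{\operatorname{Re}\lambda>-\eta\}$.

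The vector part of $\cB w$ is $\nabla(\bar aw^0)$. Along the flow, the $L^2$ norm of the curl of the vector part is therefore multiplied by $e^{-\bar\sigma_1\theta}$. Writing $w=e^{\theta\cL}e^{-\theta\cL}w$ and letting $\theta\to\infty$, we see that this curl vanishes on the range of $P$. Curl-free fields in $\cH^{m_0}$ are limits of gradients of test functions. We obtain $\mathcal Z$ by approximating a basis of the range of $P$.
\end{proof}

\section{Self-Similar Profiles with Caputo Time Derivative}\label{s4}

The scaling symmetry gives $\cL$ a kernel. We therefore solve the profile equation up to a multiple of one fixed function, and then choose $\delta$ so that this multiple vanishes. In this section all functions are radial.

Let $r_\circ$ be the sonic radius of $\bar W$. Let $r_1<r_2<r_3<r_\circ$ be the radii at which $X=\frac34,\frac12,\frac14$. For $\delta$ near $\bar\delta$, the curves $Y^i$ and $Y^a$ define solutions $W^i$ and $W^a$ of \eqref{prof} on $[0,r_3]$ and $[r_1,\infty)$, respectively. We normalize them by $a^i(0)=1$ and $a^a(r_2)=a^i(r_2)$. Put
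\[
\mu(\delta)=v^i(r_2)-v^a(r_2).
\]
By \eqref{XY} and Lemma \ref{shoot}, $\mu$ changes sign at $\bar\delta$.

On $[r_1,r_3]$ we have $W^i-W^a=\mu e_\delta$, where $e_\delta$ solves the regular linear ODE
\[
(1-\delta+\delta r\partial_r)e_\delta=Q(W^i,e_\delta)+Q(e_\delta,W^a),\qquad e_\delta(r_2)=(0,1).
\]
Let $\chi$ be smooth, equal to $1$ near $r_1$ and to $0$ near $r_3$. Define $\tilde W_\delta$ as $W^i$ for $r\le r_1$, as $W^a+\mu\chi e_\delta$ on $[r_1,r_3]$, and as $W^a$ for $r\ge r_3$. Then
\begin{equation}\label{glue}
(1-\delta+\delta\,y\cdot\nabla)\tilde W_\delta=Q(\tilde W_\delta,\tilde W_\delta)+\mu(\delta)\phi_\delta=:H_\delta.
\end{equation}
Here $\phi_\delta$ is smooth, is supported in $(r_1,r_3)$, and is given there by
\[
\phi_\delta=(1-\delta+\delta r\partial_r)(\chi e_\delta)-Q(\tilde W_\delta,\chi e_\delta)-Q(\chi e_\delta,W^a).
\]
The bounds \eqref{decay} hold for $\tilde W_\delta$, with exponent $\delta$, locally uniformly in $\delta$. Hence $\tilde W_\delta$ and $\phi_\delta$ depend continuously on $\delta$ in every $\cH^m$, and $\tilde W_{\bar\delta}=\bar W$.

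\begin{lemma}\label{nondeg}
If $w\in\cH^{m_0}$ is radial, $w^0(0)=0$ and $\cL w+c\phi_{\bar\delta}=0$, then $w=0$ and $c=0$.
\end{lemma}

\begin{proof}
We drop the bars. For radial functions, $\cL w=0$ reads
\[
(Mw)_r=(2\delta-1)w+\frac2r\begin{pmatrix}v&a\\0&0\end{pmatrix}w,\qquad M=\begin{pmatrix}\delta r-v&-a\\-a&\delta r\end{pmatrix},\qquad\det M=r^2\cD.
\]
One solution is $w_\circ=W-rW_r$, whose scalar part $a\omega$ is positive. By Liouville's formula, a nonzero Wronskian $\mathcal W$ satisfies
\[
\partial_r\log|r^4\cD\,\mathcal W|=\frac{(2\delta-1)(2\delta-b)+2\delta^2}{r\cD}.
\]
The right side is bounded near $r=0$, where $r^2\cD\to-1$. Thus $|\mathcal W|\asymp r^{-2}$ there. At $r_\circ$ the numerator equals $2S_\circ f_0$, and $\cD'=2S_\circ Y_-$ by \eqref{omega}. The residue is $f_0/Y_-=\kappa+1$, so $|\mathcal W|\asymp|r-r_\circ|^\kappa$ on either side of $r_\circ$.

The function $\det(w_\circ,w)$ is bounded near $0$ and is of class $C^{n+1}$ near $r_\circ$, while $n<\kappa<n+1$. It therefore vanishes on $(0,r_1]$ and on $[r_3,\infty)$.

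On $[r_1,r_3]$ both $e_\delta$ and $w-c\chi e_\delta$ solve the homogeneous equation. The Wronskian of $w_\circ$ and $w-c\chi e_\delta$ vanishes at $r_3$, hence also at $r_1$. This gives $c\det(w_\circ,e_\delta)(r_1)=0$. Since $\det(w_\circ,e_\delta)(r_2)=a\omega\ne0$, we get $c=0$.

It follows that $w=\varphi(r)w_\circ$ with $\varphi_rMw_\circ=0$. So $\varphi$ is constant, and $w^0(0)=0$ forces $\varphi=0$.
\end{proof}

Let $m\ge m_0$ and $V=\cI_{\alpha,\delta}H_\delta$. By \eqref{kernel} and \eqref{glue}, $V\to\tilde W_\delta$ in $\cH^{m+1}$ as $\alpha\to1$, uniformly for $\delta$ near $\bar\delta$.

\begin{lemma}\label{invert}
There are $\epsilon_0,K>0$ such that the following holds if $1-\alpha$, $|\delta-\bar\delta|$, $1/N$ and $\|g\|_m$ are at most $\epsilon_0$. For each $f\in\cH^m$ the problem
\begin{equation}\label{steady}
w=\cI\big[JQ(V+g,Jw)+JQ(Jw,V)+c\phi_\delta+f\big],\qquad w^0(0)=0,
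\end{equation}
has a unique solution $(w,c)\in\cH^m\times\R$, and $\|w\|_m+|c|\le K\|f\|_m$.
\end{lemma}

\begin{proof}
By \eqref{strauss} and Rellich's theorem, $Q(V+g,Jw)+Q(Jw,V)$ ranges over a precompact subset of $L^2$ when $g$ and $w$ are bounded in $\cH^m$. So \eqref{steady} is a compact perturbation of the identity on $\cH^m\times\R$, and it suffices to prove the estimate.

Suppose it fails. Then there is a sequence of solutions with $\|w\|_m+|c|=1$, along which $(\alpha,\delta)\to(1,\bar\delta)$, $N\to\infty$ and $g,f\to0$. By the norm continuity of $\cI$, every weak limit satisfies the hypotheses of Lemma \ref{nondeg}. Hence $c\to0$ and $w\rightharpoonup0$, and so $Jw\to0$ in $L^2_{loc}$. By \eqref{coerc}, \eqref{moser} and Lemma \ref{garding}, for $k=1,m$,
\[
\bar\sigma_k|w|_k^2\le\langle Jw,\cB Jw\rangle_k+o(1)\le(\bar\sigma_k-\bar\sigma_1)|w|_k^2+\epsilon+o(1).
\]
For $\epsilon<\bar\sigma_1/2$ this contradicts $\|w\|_m\to1$.
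\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We may assume $m\ge m_0$. Take $\epsilon\le\epsilon_0$ so small that $\mu(\bar\delta\pm\epsilon)$ have opposite signs, and let $\iota$ be the sign of $\mu(\bar\delta+\epsilon)$. Put $f=Q(V,V)-Q(\tilde W_\delta,\tilde W_\delta)$. For $\alpha$ close to $1$ and all $|\delta-\bar\delta|\le\epsilon$,
\[
K\|f\|_m<\min\{\epsilon,\,|\mu(\bar\delta-\epsilon)|,\,|\mu(\bar\delta+\epsilon)|\}.
\]
Given $\|g\|_m\le\epsilon$ and $|\delta-\bar\delta|\le\epsilon$, solve \eqref{steady}. Map $(g,\delta)$ to $(w,\delta^\sharp)$, where $\delta^\sharp$ is the point of $[\bar\delta-\epsilon,\bar\delta+\epsilon]$ nearest to $\delta-\iota(c+\mu(\delta))$. This map is continuous and compact, so it has a fixed point by Schauder's theorem. At the endpoints, $c+\mu$ has the sign of $\mu$, and $\delta$ is moved inward. At the fixed point we therefore have $c+\mu(\delta)=0$.

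Let $N\to\infty$ along a subsequence for which $\delta$ converges and $w$ converges weakly. Adding the limit of \eqref{steady} to $V=\cI H_\delta$, we find that $W_\alpha=V+w$ solves $W_\alpha=\cI Q(W_\alpha,W_\alpha)$. Since $\epsilon$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{The Approximate Problem}\label{s5}

Fix $\eta<\min\{\bar\sigma_1/4,\,1-2s\bar\delta\}$ as in Lemma \ref{split}, and let $m=m_0+4$. Given $\varepsilon>0$, Theorem \ref{thm2}(ii) provides, for every $\alpha$ close to $1$, an exponent $\delta$ and a profile $W_\alpha$ such that
\[
1-\alpha+|\delta-\bar\delta|+\|W_\alpha-\bar W\|_{m+3}\le\varepsilon.
\]
We take $0<T\le\varepsilon$ and write
\[
\tau=T-t=Te^{-\beta\theta},\qquad L=\tau^{-\delta}.
\]
For a function $w(t)$ on $\Omega$, let $\sw=\cT_\tau^{-1}w$. This is a function on $L\Omega$, and
\[
|\sw|_k=\tau^{\sigma_k}\|\nabla^kw\|_{L^2(\Omega)}\qquad\mbox{for all }k\ge0.
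\]
We work on an interval $[0,t_1]$ with $t_1<T$, and take $N\ge\varepsilon^{-1}(T-t_1)^{-\delta}$. Set
\[
\tn{w}_l=\sup_{0\le t\le t_1}e^{\eta\theta}\|\sw\|_l.
\]
Below, $o(1)$ denotes quantities that vanish as $\varepsilon\to0$, uniformly in $t_1$ and $N$.

\subsection{An approximate solution}
Let $Z=\cT_\tau W_\alpha$. The Caputo derivative ignores negative times, so we correct $Z$ by
\[
Z_1(t)=\frac1{\Gamma(\alpha)}\int_{-\infty}^0\big[(-t')^{\alpha-1}-(t-t')^{\alpha-1}\big]Q(Z,Z)(t')\,dt'.
\]
By \eqref{ancient}, $D_t^\alpha(Z+Z_1)=Q(Z,Z)$ and $Z_1(0)=0$. For $1\le k\le m+2$,
\[
\|\nabla^kZ_1\|_{L^2}\le CT^{-\sigma_k}\int_0^\infty\big[\rho^{\alpha-1}-(1+\rho)^{\alpha-1}\big](1+\rho)^{-\alpha-\sigma_k}d\rho=o(1)\,T^{-\sigma_k}.
\]
Hence
\begin{equation}\label{Z1}
\|\cT_\tau^{-1}Z_1\|_{m+2}\le o(1)(\tau/T)^{\sigma_1}.
\end{equation}
Put $G=\zeta(Z+Z_1)$, regarded as a function on $\Omega$. Then $W=G+w$ solves \eqref{W} if and only if
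\begin{equation}\label{pert}
D_t^\alpha w=Q(G+w,w)+Q(w,G)-\Pi(-\Delta)^sw+f_G,
\end{equation}
where $f_G=Q(G,G)-\zeta Q(Z,Z)-\Pi(-\Delta)^sG$. We claim that
\begin{equation}\label{small}
\sup_t\|\cT_\tau^{-1}G-\zeta_L\bar W\|_{m+1}=o(1),\qquad\tn{\tau^\alpha f_G}_m=o(1).
\end{equation}
The first bound follows from \eqref{Z1}. For the second, we estimate the parts of $\|\tau^\alpha\cT_\tau^{-1}f_G\|_m$.
\begin{itemize}
\item The dissipation contributes $O(\tau^{\alpha-2s\delta})$.
\item The remaining terms containing $Z_1$ contribute $o(1)(\tau/T)^{\sigma_1}$.
\item The term $Q(\zeta_LW_\alpha,\zeta_LW_\alpha)-\zeta_LQ(W_\alpha,W_\alpha)$ is supported in $L\le|y|\le2L$. By \eqref{strauss} it contributes $O(L^{-1/2})=O(\tau^{\delta/2})$.
\end{itemize}
Since $e^{\eta\theta}=(T/\tau)^{\eta/\beta}$, the choice of $\eta$ gives \eqref{small}.

\subsection{The linear problem}
For given $g$, $f$ and $w_0$ we look for $w=Jw$ and $z\in\mathcal Z$ such that
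\begin{equation}\label{lin}
\left\{
\begin{array}{l}
D_t^\alpha w=J\big[Q(G+g,w)+Q(w,G)+f\big]-\Pi(-\Delta)^sw\qquad\mbox{on }[0,t_1],\\[2pt]
w(0)=J(w_0+\cT_Tz),\qquad P\big(\zeta_L\sw\big)\big|_{t=t_1}=0.
\end{array}\right.
\end{equation}

\begin{proposition}\label{linear}
There are $\varepsilon_0,K>0$ such that the following holds for $l\in\{m-1,m\}$ and all small $\varepsilon$. If $g,f\in C([0,t_1];H^l)$, $w_0\in H^l$ and $\tn g_l\le\varepsilon_0$, then \eqref{lin} has a unique solution, and
\[
\tn w_l+\|z\|_l\le K\big(\|\cT_T^{-1}w_0\|_l+\tn{\tau^\alpha f}_l\big).
\]
\end{proposition}

\begin{proof}
For fixed $z$, the initial value problem is a linear Volterra equation with bounded operators, so it is uniquely solvable. The final condition is then a square linear system for $z$. It therefore suffices to prove the estimate. Let
\[
\sh=\tau^\alpha\cT_\tau^{-1}D_t^\alpha w,\qquad d=\|\cT_T^{-1}w_0\|_l+\tn{\tau^\alpha f}_l,\qquad\nu=\varepsilon_0+o(1).
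\]

{\em Step 1: high derivatives.} Let $k\in\{0,1,l\}$ and $n_k=\sup e^{2\eta\theta}|\sw|_k^2$. The dissipation has a good sign. By \eqref{moser}, \eqref{small} and Lemma \ref{garding},
\[
e^{2\eta\theta}\langle\sw,\sh\rangle_k\le(\bar\sigma_k-\bar\sigma_1)n_k+(\epsilon+C\nu)\tn w_l^2+d\,\tn w_l+C\sup e^{2\eta\theta}\|\sw\|_{L^2(B_R)}^2=:M_k.
\]
In the original variables, \eqref{convex} gives
\[
\|\nabla^kw\|_{L^2}^2\le\|\nabla^kw(0)\|_{L^2}^2+2I^\alpha\big[\tau^{-\alpha-2\sigma_k}e^{-2\eta\theta}M_k\big].
\]
Apply \eqref{beta} with $\lambda=2\sigma_k-2\eta/\beta$. We obtain
\[
n_k\le|\sw(0)|_k^2+\frac{1+o(1)}{\bar\sigma_k-\eta}\,M_k.
\]
Since $\eta<\bar\sigma_1$, the term $n_k$ in $M_k$ can be absorbed. Sum over $k$, fix $\epsilon$ small, and take $\nu$ small. This yields
\begin{equation}\label{high}
\tn w_l\le C\big(d+\|z\|_l+\sup e^{\eta\theta}\|\sw\|_{L^2(B_R)}\big).
\end{equation}

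{\em Step 2: removing the memory.} Regard $\sw^\flat=\zeta_L\sw$ and $\sh^\flat=\zeta_L\sh$ as functions on $\R^3$, with time variable $\theta\in[0,\theta_1]$. We have
\begin{equation}\label{err}
e^{\eta\theta}\|\sh^\flat-\cB\sw^\flat\|_{m_0+1}\le C\nu\tn w_l+Cd.
\end{equation}
Indeed, $l\geq m_0+3$, so we may lose two derivatives. The dissipation carries the factor $\tau^{\alpha-2s\delta}=o(1)$. The operator $1-J$ contributes the factor $(N\tau^\delta)^{-1}\le\varepsilon$, at the cost of one derivative. The terms containing $g$ or $\cT_\tau^{-1}G-\zeta_L\bar W$ are controlled by \eqref{moser} and \eqref{small}. Finally, $\zeta_L\cB_L\sw-\cB(\zeta_L\sw)$ is supported in $L\le|y|\le2L$, and its norm is $o(1)\|\sw\|_l$ by \eqref{decay}.

The cutoff $\zeta(x)$ commutes with $I^\alpha$. The substitution used in \eqref{kernel} therefore gives
\[
\sw^\flat(\theta)=e^{(1-\alpha\beta)\theta}U(\theta)\sw^\flat(0)+\int_0^\theta\mathsf k(\theta')U(\theta')\sh^\flat(\theta-\theta')\,d\theta'.
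\]
We compare this with the function
\[
\hat w(\theta)=U(\theta)\sw^\flat(0)+\int_0^\theta U(\theta')\sh^\flat(\theta-\theta')\,d\theta'.
\]
We have $\|U(\theta)\|\le e^{-\bar\sigma_1\theta}$ and $\eta<\bar\sigma_1$. Also $e^{\eta\theta}\|\sh^\flat\|_{m_0+1}\le C(\tn w_l+d)$. The convergence $\mathsf k\to1$ stated after \eqref{kernel} thus implies
\begin{equation}\label{hat}
e^{\eta\theta}\|\hat w-\sw^\flat\|_{m_0+1}\le o(1)\big(\tn w_l+d\big).
\end{equation}
The function $\hat w$ is smooth and compactly supported in $y$. It solves the \emph{local} equation
\[
\partial_\theta\hat w=\cL\hat w+F,\qquad F=\sh^\flat-\cB\hat w.
\]
Put $d'=d+\nu\tn w_l$. By \eqref{err} and \eqref{hat}, $e^{\eta\theta}\|F\|_{m_0}\le Cd'$.

{\em Step 3: low derivatives.} The final condition and \eqref{hat} give $e^{\eta\theta_1}\|P\hat w(\theta_1)\|_{m_0}\le Cd'$. Use Duhamel's formula backward from $\theta_1$, together with Lemma \ref{split}. We get
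\[
e^{\eta\theta}\|P\hat w(\theta)\|_{m_0}\le Cd',\qquad0\le\theta\le\theta_1.
\]
Moreover $\|\hat w(0)-z\|_{m_0}\le Cd+o(1)\|z\|_l$. Since $\mathcal Z$ is finite-dimensional and $P$ is injective on it, $\|z\|_l\le Cd'$. Duhamel's formula forward from $0$ now gives $e^{\eta\theta}\|(1-P)\hat w\|_{m_0}\le Cd'$. By \eqref{hat},
\[
\|z\|_l+\sup e^{\eta\theta}\|\sw\|_{L^2(B_R)}\le C\big(d+\nu\tn w_l\big).
\]
Insert this into \eqref{high}, and take $\varepsilon_0$ and $\varepsilon$ small.
\end{proof}

\subsection{The nonlinear problem}
Let $\psi=1$ if $\Omega=\T^3$, and $\psi=e^{-|x|^2}$ if $\Omega=\R^3$. With $\Lambda=|\log T|$, put
\[
w_0=\cT_T(\zeta_\Lambda\bar W)+(\psi,\nabla\psi)-G(0).
\]
Since $\zeta_\Lambda\bar W\to\bar W$ in $\cH^m$, we have $\|\cT_T^{-1}w_0\|_m\le o(1)+CT^{\sigma_1}=o(1)$.

Solve \eqref{lin} with $f=f_G$. By Proposition \ref{linear} and \eqref{small},
\begin{equation}\label{final}
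\tn w_m+\|z\|_m=o(1).
\end{equation}
So $g\mapsto w$ maps the set $\{g=Jg:\ \tn g_m\le\varepsilon_0\}$ into itself. This set is complete for $\tn\cdot_{m-1}$. The difference $w_1-w_2$ of two images solves \eqref{lin} with $g=g_1$, $w_0=0$ and $f=Q(g_1-g_2,w_2)$. The case $l=m-1$ of the proposition and \eqref{moser} give
\[
\tn{w_1-w_2}_{m-1}\le C\,\tn{w_2}_m\,\tn{g_1-g_2}_{m-1}.
\]
For small $\varepsilon$ the map is a contraction. Its fixed point solves \eqref{lin} with $g=w$ and satisfies \eqref{final}.

\section{Limit $N\to\infty$ and $t_1\to T$}\label{s6}

Fix a small $\varepsilon$, and let $t_1\uparrow T$ and $N\to\infty$. By \eqref{final}, on compact subintervals of $[0,T)$ the fixed points are bounded in $L^\infty(H^m)$ and in $C^\alpha(H^{m-2})$. Along a subsequence, $z$ converges, and $w$ converges weakly in these spaces and locally uniformly with its gradient. The limit solves \eqref{pert} on $[0,T)$ and satisfies
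\begin{equation}\label{limit}
\|\cT_\tau^{-1}w(t)\|_m\le Ce^{-\eta\theta}.
\end{equation}
Thus $W=(a,v)=G+w$ solves \eqref{W}, with the data
\[
W_{in}=\cT_T(\zeta_\Lambda\bar W+z)+(\psi,\nabla\psi)\in H^\infty(\Omega).
\]

{\em The data are admissible.} The function $z$ is small and has support in a fixed ball, on which $\bar a$ is bounded below. Hence $u_{in}:=a_{in}/\sqrt2$ is strictly positive. The vector part of $\zeta_\Lambda\bar W+z$ is the gradient of a test function of size $O(\Lambda)$. Therefore $v_{in}=\nabla p_{in}$, where $p_{in}-\psi$ is supported in $B_1$ and has size $O(\Lambda T^{2\delta-\alpha})=o(1)$. So $p_{in}>0$.

{\em Regularity and uniqueness.} Let $t_1<T$, and let $W^N$ be the Fourier--Galerkin approximations of \eqref{W} with data $JW_{in}$. They exist globally, because $\int W^N\cdot Q(W^N,W^N)\,dx=0$. The $H^3$ energy estimate for $W^N-JW$, with \eqref{convex} and Gronwall's lemma, shows that $W^N\to W$ in $C([0,t_1];H^3)$. In particular $\nabla W^N$ is uniformly bounded. The tame estimate
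\[
\|W^N\|_{H^k}^2\le\|W_{in}\|_{H^k}^2+C_kI^\alpha\big[\|\nabla W^N\|_{L^\infty}\|W^N\|_{H^k}^2\big]
\]
then bounds all Sobolev norms. Hence $W\in C([0,T);H^\infty)$. Uniqueness follows from the $L^2$ estimate for the difference of two solutions.

{\em Return to \eqref{sys}.} Put $u=a/\sqrt2$. Let $p$ solve the linear equation $D_t^\alpha p+(-\Delta)^sp=u^2$ with $p(0)=p_{in}$. Then $\nabla p$ and $v$ solve the same linear problem, so $\nabla p=v$, and $(u,p)$ solves \eqref{sys}. With $u_-=\min\{u,0\}$, inequality \eqref{convex} gives
\[
\int u_-^2\,dx\le I^\alpha\Big[\int u_-^2\,\Delta p\,dx\Big].
\]
Thus $u\ge0$ by Gronwall's lemma. In the same way $p\ge0$, since $\int p_-(-\Delta)^sp\,dx\ge0$.

{\em Asymptotics.} By \eqref{Z1} and \eqref{limit}, $\cT_\tau^{-1}W(t)-\zeta_LW_\alpha\to0$ uniformly as $t\uparrow T$. The scalar part of $W_\alpha$ is close to $\bar a$, so it is positive on $B_1$. For $t$ near $T$ we conclude that
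\[
u(t,0)\ge c\,\tau^{\delta-\alpha},\qquad\|u(t)\|_{L^6(\Omega)}\ge c\,\tau^{3\delta/2-\alpha}.
\]
Both exponents are negative. Theorem \ref{thm1} is proved. \qed

\section{Appendix}

\begin{proof}[Proof of Corollary \ref{cor}]
The solutions in \cite{DGXZZ} are limits, as $h,\varrho_1,\varrho_2\to0$, of pairs $(u_k,p_k)\in H^1\times H^2$ that solve
\[
(D_hu)_k=\Div(u_k\nabla p_k)+\varrho_1\Delta u_k,\qquad(D_hp)_k=-(-\Delta)^sp_k+\varrho_2\Delta p_k+u_k^2.
\]
Here $h$ is the time step. By \cite[Section 2]{DGXZZ}, the discrete Caputo derivative $D_h$ satisfies
\begin{equation}\label{disc}
f_j=f_0+\frac{h^\alpha}{\Gamma(\alpha)}\sum_{k=1}^j(j-k+1)^{\alpha-1}(D_hf)_k,\qquad(D_hf^2)_k\le2f_k(D_hf)_k.
\end{equation}
Fix $t_1<T$. Define $\hat W_k$ by $\hat W_0=W_{in}$ and $(D_h\hat W)_k=D_t^\alpha W(kh)$. The first formula in \eqref{disc} is a Riemann sum for $I^\alpha$. Hence $\hat W_k-W(kh)\to0$ in every $H^l$, uniformly for $kh\le t_1$.

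Let $w_k=(\sqrt2\,u_k,\nabla p_k)-\hat W_k\in H^1$, and test its equation with $w_k$. The cubic term $\int w_k\cdot Q(w_k,w_k)\,dx$ vanishes. The terms $Q(\hat W_k,w_k)$ and $Q(w_k,\hat W_k)$ contribute at most $C\|w_k\|_{L^2}^2$. The dissipative terms in $w_k$ have a good sign, and all other terms are consistency errors that tend to zero in $L^2$. By \eqref{disc},
\[
\|w_j\|_{L^2}^2\le o(1)+Ch^\alpha\sum_{k=1}^j(j-k+1)^{\alpha-1}\|w_k\|_{L^2}^2,\qquad jh\le t_1.
\]
Multiply by $e^{-\lambda jh}$ and take the maximum over $j$. For $\lambda$ large and $h$ small the sum is absorbed, so $\max_j\|w_j\|_{L^2}\to0$. Every limit of the scheme therefore has density $u$ on $(0,t_1)$. Since $t_1<T$ is arbitrary, the corollary follows from Theorem \ref{thm1}.
\end{proof}

\end{document}
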